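\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\error}{\mathrm{error}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bb}{\bm{b}}
\newcommand{\Build}{\textup{\textsc{BuildTopDownDT}}}
\newcommand{\TD}{\textup{\textsc{TopDownDTSize}}}
\newcommand{\Parity}{\textup{\textsc{Parity}}}
\newcommand{\pparagraph}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Top-down induction of decision trees:\\
short proofs of the upper and lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
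\maketitle

\begin{abstract}
Suppose we grow a decision tree for $f:\zo^n\to\{\pm1\}$ by repeatedly
splitting a leaf on its {\sl most influential variable}, until the error is at
most $\eps$. Blanc, Lange, and Tan (2020) nearly determined how large the
resulting tree can be. We give short, self-contained proofs of both their
bounds:
\begin{itemize}
\item[$\circ$] {\sl Upper bound:} If $f$ has a tree of size $s$, the greedy tree
has size at most $s^{3\log(s/\eps)\log(1/\eps)}$. By counting edges of the
hypercube, we show that the error halves whenever the tree grows by a fixed
factor. This replaces a two-phase potential function analysis.
\item[$\circ$] {\sl Lower bound:} For each fixed $\eps\in(0,\frac12)$, the
greedy tree can have size $s^{\Omega(\log s/\log\log s)}$. One addressing
function replaces a recursive construction.
\end{itemize}
\end{abstract}

\section{Introduction}

Suppose we are given $f:\zo^n\to\{\pm1\}$ and would like a small decision tree
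that agrees with it on most inputs. The {\sl top-down} approach starts from a
single leaf and adds one query at a time, never revisiting a choice. It needs a
rule for ranking the possible queries, and the rule studied here is based on
the following quantity.

\begin{definition}[Influence]
For a function $f$ on $\zo^n$, let
$\Inf_i(f):=\Pr[f(\bx)\ne f(\bx^{\oplus i})]$. Here $\bx$ is uniform, and
$\bx^{\oplus i}$ differs from $\bx$ in coordinate $i$ only.
\end{definition}

\subsection{Splitting on influence}

A leaf $\ell$ of depth $|\ell|$ is a subcube with $2^{n-|\ell|}$ points, and
$f_\ell$ denotes the restriction of $f$ to this subcube. The heuristic of Blanc,
Lange, and Tan~\cite{BLT20} runs as follows, with all ties broken arbitrarily.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
$\Build(f,\eps)$:\smallskip

Start with a single leaf, and always label each leaf $\ell$ with the majority
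value of $f_\ell$. While the tree is wrong on more than an $\eps$ fraction of
inputs:
\begin{enumerate}
\item (Score) Give each leaf $\ell$ and each variable $x_i$ that is free at
$\ell$ the score $2^{-|\ell|}\cdot\Inf_i(f_\ell)$.
\item (Split) Take a pair $(\ell,i)$ of highest score, and query $x_i$ at $\ell$.
\end{enumerate}
\end{minipage}}
\end{center}

\noindent The number of leaves in the final tree is denoted $\TD(f,\eps)$.

\subsection{This work}

The heuristic stops according to its error, but the analysis in~\cite{BLT20}
follows a different quantity, the total influence remaining at the leaves. Much
of that analysis goes into translating between the two. We ask:
\begin{center}
{\sl Can the progress of the heuristic be measured by its error alone?}
\end{center}
It can, and the resulting proof is about a page long, including a proof of the
one inequality that~\cite{BLT20} import as a substantial black box.

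\section{Our results}

Our main contribution is a simpler proof of the main theorem
of~\cite[Theorem~1]{BLT20}, with an explicit constant in the exponent.

\begin{theorem}[Upper bound]\label{thm:upper}
If $f:\zo^n\to\{\pm1\}$ is a size-$s$ decision tree and $\eps\in(0,\frac12)$,
then
\[ \TD(f,\eps)\le s^{3\log(s/\eps)\log(1/\eps)}. \]
\end{theorem}

We also simplify the companion result~\cite[Theorem~2(b)]{BLT20}, which shows
that the dependence on $s$ is nearly optimal.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $\eps\in(0,\frac12)$. For all sufficiently large $s$, some size-$s$ decision
tree $f$ over at most $(\log s)^2$ variables satisfies
\[ \TD(f,\eps)\ge s^{\Omega_\eps(\log s/\log\log s)}. \]
\end{theorem}

Both theorems hold for every way of breaking ties. The proofs assume nothing
beyond the inequalities of Jensen and Cauchy--Schwarz.

\section{Discussion and related work}

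\subsection{Comparison with the original proofs}

\pparagraph{The upper bound.}
The proof in~\cite{BLT20} tracks the potential
$\sum_\ell 2^{-|\ell|}\sum_i\Inf_i(f_\ell)$, which dominates the error by the
Poincar\'e inequality. It needs two lower bounds on the score of a split. The
first comes from the inequality of O'Donnell, Saks, Schramm, and Servedio
(OSSS)~\cite{OSSS05}. For the second, total influence is bounded by a concave
function of variance at each leaf, and this function is inverted, averaged over
the leaves, and linearized. The two bounds drive a multiplicative phase and an
additive phase, each with its own recurrence.

We use only the first score bound. We add it up over a stretch of splits and
compare the sum with the error {\sl at the start of that stretch}. This gives
one inequality, (\ref{eq:halve}) below, with the error on both sides. The second
score bound, the inversion, the Poincar\'e inequality, and the two phases are
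all dispensed with. Up to scaling, the potential of~\cite{BLT20} is our count of
uncut boundary edges, but we need only a one-sided estimate for it and no
recurrence.

\pparagraph{The lower bound.}
The hard function of~\cite{BLT20} nests many levels of thresholds and parities
above a \textsc{Tribes} function, and its analysis follows the order of
influences through the levels and under restrictions. We keep their idea of
using parities to attract wasteful queries. Our function has a single level, and
one comparison of influences controls the whole top of the greedy tree.

\subsection{Related work}

The closest later work is by Soltani Moakhar, Ghahremani, Banihashem, and
Hajiaghayi~\cite{SGBH26}, who consider product distributions. They keep the
potential, the two score bounds, and the two phases. Their exponent involves the
depth of the target tree, which can be $s-1$, so their statement does not give
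Theorem~\ref{thm:upper}. Other potential function analyses of greedy trees
appear in~\cite{BLT20b}, with an exponent polynomial in $1/\eps$, and
in~\cite{BKLST23}, in terms of certificate complexity.

Several of our ingredients are borrowed. Fact~\ref{fact:osss} is a form of the
OSSS inequality. We prove it by the query elimination method of Jain and
Zhang~\cite{JZ11}, with size in place of depth; see also~\cite{Lee10} and the
pruning lemma of~\cite{BLQT21}. Lemma~\ref{lem:many} is the first score bound
of~\cite{BLT20}, with the current error in place of $\eps$. Averaging over
leaves and summing a harmonic series goes back to Kearns and
Mansour~\cite{KM99}. The calculation in Lemma~\ref{lem:few} is the one that
bounds total influence in~\cite{BT15,BLT20}. We apply it to the mistakes of the
entire greedy tree at once. Our address function is a many-valued version of the
\textsc{Tribes} function of Ben-Or and Linial~\cite{BL85}. Addressing functions
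whose data bits get queried first were used against impurity-based heuristics
in~\cite{BLQT21b}.

\section{Preliminaries}

Random variables are in boldface and are uniform and independent unless defined
otherwise. We write $\log$ for the base-$2$ logarithm. The {\sl size} of a tree
is its number of leaves, and $f$ is a {\sl size-$s$ decision tree} if some tree
with at most $s$ leaves computes it. Every restriction of such an $f$ is again a
size-$s$ decision tree. We may assume that no path queries a variable twice.
We set $\error(f,g):=\Pr[f(\bx)\ne g(\bx)]$, and write $\error(f,\pm1)$ for the
error of the better constant.

An {\sl edge} is a pair $\{x,x^{\oplus i}\}$. It is a {\sl boundary edge} if
$f(x)\ne f(x^{\oplus i})$. An edge is {\sl uncut} in a tree if both endpoints
reach the same leaf, and a split {\sl cuts} the uncut edges whose endpoints it
separates. In particular, no edge is cut twice. Splitting $\ell$ on $x_i$ cuts
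exactly
\begin{equation}\label{eq:score}
2^{n-|\ell|-1}\cdot\Inf_i(f_\ell)
\end{equation}
boundary edges, which is $2^{n-1}$ times its score. So {\sl the heuristic always
makes a split that cuts the most boundary edges}.

\section{Upper bound on $\TD$: Proof of Theorem~\ref{thm:upper}}

If $s=1$ then $f$ is constant and no split is made, so assume $s\ge2$. Let
$T_1,\dots,T_N$ be the successive trees of the heuristic, where $T_t$ has $t$
leaves and $N=\TD(f,\eps)$. Let $m_t$ be the number of {\sl mistakes} of $T_t$,
meaning inputs $x$ with $T_t(x)\neq f(x)$. Since leaves carry majority labels,
$2^{n-1}\ge m_1\ge m_2\ge\cdots$. By the stopping rule, $m_t>\eps2^n$ for all
$t<N$. The proof has three steps.
\begin{description}
\item[Section~\ref{sec:few}.] The number of boundary edges left to cut is at
most $m_t\log(s/\eps)$.
\item[Section~\ref{sec:many}.] The next split cuts at least $m_t/(t\log s)$ of
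them.
\item[Section~\ref{sec:halve}.] As $\sum 1/t$ diverges, the edges would run out
unless the number of mistakes halves.
\end{description}

\subsection{Few edges are left to cut}\label{sec:few}

\begin{lemma}[Uncut edges]\label{lem:few}
For $t<N$, at most $m_t\log(s/\eps)$ boundary edges are uncut in $T_t$.
\end{lemma}

\begin{proof}
Let $M$ be the set of mistakes of $T_t$. The endpoints of an uncut boundary edge
get the same label from $T_t$ and different labels from $f$, so one of them is
in $M$. Let $d(x)$ be the number of queries made on $x$ by a fixed size-$s$ tree
for $f$. Flipping an unqueried bit does not change $f(x)$, so $x$ lies on at
most $d(x)$ boundary edges. Each leaf of that tree contributes exactly $2^n$ to
$\sum_{x\in\zo^n}2^{d(x)}$. By concavity of $\log$, the number of uncut boundary
edges is therefore at most
\[
\sum_{x\in M}d(x)\le m_t\log\bigg(\frac1{m_t}\sum_{x\in M}2^{d(x)}\bigg)
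\le m_t\log\frac{s2^n}{m_t}\le m_t\log(s/\eps).\qedhere
\]
\end{proof}

\subsection{Each split cuts many edges}\label{sec:many}

\begin{fact}[Query elimination, after~\cite{OSSS05,JZ11}]\label{fact:osss}
If all influences of $g:\zo^r\to\{\pm1\}$ are at most $\tau$, then every
decision tree $D$ satisfies
\[ \error(g,\pm1)\le\error(g,D)+\tfrac{\tau}{2}\log\size(D). \]
\end{fact}

\begin{proof}
We use induction on $D$. For a single leaf the claim is immediate. Otherwise,
let the root query $x_i$, with subtrees $D_0$ and $D_1$. Let $\bx'$ be $\bx$
with coordinate $i$ overwritten by a random bit $\bb$. Then $\bx'$ is uniform,
$D_{\bb}(\bx)=D(\bx')$, and $\Pr[g(\bx)\ne g(\bx')]\le\tau/2$. A union bound and
the concavity of $\log$ give, respectively,
\[
\E_{\bb}[\error(g,D_{\bb})]\le\error(g,D)+\tfrac\tau2
\qquad\text{and}\qquad
\E_{\bb}[\log\size(D_{\bb})]\le\log\size(D)-1 .
\]
Now average the claim for $(g,D_0)$ and the claim for $(g,D_1)$.
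\end{proof}

\begin{lemma}[Edges cut by one split]\label{lem:many}
For $t<N$, the split applied to $T_t$ cuts at least $m_t/(t\log s)$ boundary
edges.
\end{lemma}

\begin{proof}
Some leaf $\ell$ of $T_t$ contains at least $m_t/t$ mistakes. Applying
Fact~\ref{fact:osss} to $f_\ell$ and a size-$s$ tree computing it,
\[
\frac{m_t}{t}\le 2^{n-|\ell|}\cdot\error(f_\ell,\pm1)
\le 2^{n-|\ell|-1}\cdot\max_i\Inf_i(f_\ell)\cdot\log s .
\]
By (\ref{eq:score}), some split of $\ell$ cuts at least $m_t/(t\log s)$ boundary
edges. The split that the heuristic chooses cuts at least as many.
\end{proof}

\subsection{Halving the error}\label{sec:halve}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K:=\log s\cdot\log(s/\eps)$ and $B:=\lceil e^{2K}\rceil$. Since $K\ge2$, we
have $B\le 8^K$.

Suppose $Bt<N$. The splits applied to $T_t,\dots,T_{Bt-1}$ cut disjoint sets of
edges, all of which are uncut in $T_t$. Lemmas~\ref{lem:few} and~\ref{lem:many}
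therefore give
\begin{equation}\label{eq:halve}
m_t\log(s/\eps)\ \ge\ \sum_{j=t}^{Bt-1}\frac{m_j}{j\log s}
\ \ge\ \frac{m_{Bt}\ln B}{\log s}\ \ge\ 2\,m_{Bt}\log(s/\eps).
\end{equation}
That is, $m_{Bt}\le m_t/2$.

Let $q:=\lfloor\log(1/\eps)\rfloor$. If $B^q<N$, then $q$ halvings give
$m_{B^q}\le 2^{n-1-q}<\eps2^n$, contrary to the stopping rule. Hence
$N\le B^q\le 8^{K\log(1/\eps)}=s^{3\log(s/\eps)\log(1/\eps)}$.
\end{proof}

\section{Lower bound on $\TD$: Proof of Theorem~\ref{thm:lower}}

\pparagraph{The hard function.}
Given an {\sl address function} $J:\zo^r\to[h]$ and an integer $k\ge 1$, define
\[
f(x,y^{(1)},\dots,y^{(h)}):=\Parity\big(y^{(J(x))}\big)\in\{\pm1\},
\qquad x\in\zo^r,\quad y^{(j)}\in\zo^k .
\]
A good tree computes the address and then reads one block of $k$ data bits. We
will choose $J$ so that the heuristic reads all $kh$ data bits before any
address bit.

\subsection{The heuristic reads the data first}

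\begin{lemma}[Addresses with small influences]\label{lem:address}
Let $p_j:=\Pr[J(\bx)=j]$. If $\Inf_i(J)<p_j$ for all $i\in[r]$ and $j\in[h]$,
then
\[
\TD(f,\eps)\ge\Big(\tfrac12-\eps-\tfrac12\sqrt{\max\nolimits_j p_j}\Big)\cdot2^{kh}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the output of the heuristic and $N$ its size. Under any restriction
of data bits only, a free bit of $y^{(j)}$ has influence exactly $p_j$, while
$x_i$ has influence at most $\Inf_i(J)<p_j$. By induction on depth, every
internal node of $T$ of depth less than $kh$ queries a data bit.

Form $T'$ by replacing each internal node of depth $kh$ with a leaf labeled $1$.
There are at most $N$ such nodes, so $\error(f,T')\le\eps+N2^{-kh}$. On the
other hand, $T'$ depends only on $y$, and the $h$ parities are independent
uniform signs. By Cauchy--Schwarz,
\[
1-2\,\error(f,T')=\E_{\by}\Big[T'(\by)\sum_{j}p_j\,\Parity(\by^{(j)})\Big]
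\le\Big(\sum_j p_j^2\Big)^{1/2}\le\sqrt{\max\nolimits_j p_j}.
\]
Combining the two bounds on $\error(f,T')$ proves the lemma.
\end{proof}

\subsection{Choosing the address function}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\gamma:=\frac12-\eps$ and $c:=\lceil\ln(2/\gamma^2)\rceil$. For a large
integer $w$, set
\[ p:=2^{-w},\qquad h:=2^{w-2},\qquad r=k:=cw2^w. \]
Divide $x$ into $c2^w=4ch$ blocks of $w$ bits. Let $J(x)\in[h]$ be {\sl the
index, modulo $h$, of the first all-ones block}, and let $J(x):=1$ if there is
no such block. The latter event has probability
$\beta=(1-p)^{c/p}\le\gamma^2/2<\frac18$.

Flipping a bit can change $J$ only if the rest of its block is all ones, so
$\Inf_i(J)\le2p$. The probability that an all-ones block exists and the first
one has index $j$ modulo $h$ is
\[ q_j=(1-p)^{j-1}\sum_{a=0}^{4c-1}p(1-p)^{ah}. \]
These $h$ numbers sum to $1-\beta$, and the ratio of any two is at least
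$(1-p)^h\ge1-ph=\frac34$. Thus, for $w$ large enough in terms of $\eps$,
\[
p_j\ge q_j\ge\frac{3(1-\beta)}{4h}=3p(1-\beta)>2p
\qquad\text{and}\qquad
p_j\le q_j+\beta\le\frac4{3h}+\frac{\gamma^2}2\le\gamma^2 .
\]
Lemma~\ref{lem:address} now gives $\TD(f,\eps)\ge\frac\gamma2\cdot2^{kh}$.

Reading all of $x$ and then $y^{(J(x))}$ computes $f$ with $4^k$ leaves. Given
$s$, take the largest $w$ with $4^k\le s$. Raising $w$ by one at most quadruples
$k$, so $k=\Theta(\log s)$. Also $w\le\log k$, so
\[ kh=\frac{k^2}{4cw}=\Omega_\eps\bigg(\frac{(\log s)^2}{\log\log s}\bigg). \]
Finally, $f$ has $k(h+1)\le k^2\le(\log s)^2$ variables.
\end{proof}

\begin{remark}[Range of $s$]
In~\cite{BLT20} the lower bound is stated as $s^{\tilde\Omega(\log s)}$ for
functions of $n$ variables and $s\le2^{\tilde O(\sqrt n)}$. For
$s\le2^{\sqrt n}$ this follows by adding irrelevant variables, which the
heuristic never queries. For larger $s$ in that range, use the function built
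for size $\lfloor2^{\sqrt n}\rfloor$. This costs only a
$\mathrm{poly}(\log\log s)$ factor in the exponent.
\end{remark}

\begin{remark}[Theorem~\ref{thm:upper} nearly implies Fact~\ref{fact:osss} for
balanced trees]
One might hope to shorten the proof further by dropping Fact~\ref{fact:osss},
but the theorem itself contains its main case, up to a $\log\log s$ factor. Let
$g$ be a balanced size-$s$ decision tree with maximum influence
$\tau<\frac1{32}$. Choose $h=2^b$ with $\frac1{2\tau}\le h<\frac1\tau$, let $J$
list the values of $b$ copies of $g$ on disjoint variables, and let
$k:=\lceil b\log s\rceil$. Then $f$ has size at most $s^b2^k\le4^k$, and
Lemma~\ref{lem:address} and Theorem~\ref{thm:upper} give
\[ \tfrac18\cdot2^{kh}\le\TD(f,\tfrac14)\le2^{O(k^2)}. \]
Hence $h=O(\log h\cdot\log s)$, and so $1/\tau=\tilde O(\log s)$.
\end{remark}

\end{document}
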